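\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Jac}{\mathsf{J}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
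\newcommand{\trad}{\operatorname{tr}_{\mathrm{ad}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ldet}{\ell\!\operatorname{det}}

\title[The 1-loop part of the LMO homomorphism]{The 1-loop part of the LMO homomorphism and the non-commutative Reidemeister-Turaev torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K16, 57Q10, Secondary 57K31, 57K20}
\keywords{Homology cylinder, LMO functor, loop expansion, Reidemeister torsion, Enomoto-Satoh trace}

\begin{document}

\begin{abstract}
We determine the whole $1$-loop part of the LMO homomorphism of homology cylinders.
In all degrees, it is given by an explicit formula in the non-commutative Reidemeister-Turaev torsion and the action on the completed group ring of the surface.
This extends a theorem of Nozaki, Sato and Suzuki on the leading term.
The formula contains a correction term which is already non-zero on the Torelli group.
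We deduce it from a description of the $1$-loop part of the LMO functor, for every Lagrangian cobordism, as a square root of the adjoint Reidemeister torsion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The LMO functor $\Zt$ of Cheptea, Habiro and Massuyeau \cite{CHM} assigns a series of Jacobi diagrams to a Lagrangian cobordism between surfaces.
On the monoid $\IC$ of homology cylinders over a surface $\Sigma_{g,1}$ of genus $g$ with one boundary component, it gives the LMO homomorphism
\[
Z=\kappa\circ\Zt^Y\colon \IC\to\A(H)
\]
of Habiro and Massuyeau \cite{HaMa09,HaMa12}, where $H=H_1(\Sigma_{g,1};\Q)$.
It is universal among rational finite-type invariants, and one would like to understand it topologically, one loop degree at a time.

The tree part is understood in all degrees.
Let $\pi=\pi_1\Sigma_{g,1}$, and let $\sigma_M$ be the automorphism of the $I$-adic completion $\widehat{\Q\pi}$ induced by $M\in\IC$.
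Massuyeau \cite{Mas12} extracted a symplectic expansion $\theta$ of $\pi$ from $\Zt$, and proved that the tree part of $Z(M)$ is equivalent to $\theta\sigma_M\theta^{-1}$.
Less is known about the $1$-loop part.
Massuyeau and Meilhan \cite{MaMe13} related its degree $2$ term to the abelian Reidemeister-Turaev torsion.
Nozaki, Sato and Suzuki \cite{NSS} introduced a non-commutative torsion $\tilde\alpha\colon\IC\to K_1(\widehat{\Q\pi})$.
Their main theorem says that, if $M$ lies in the $d$th term $Y_d\IC$ of the $Y$-filtration, then the degree $d$ term of $\tilde\alpha(M)$ consists of the degree $d$ term of the $1$-loop part of $Z(M)$ and the Enomoto-Satoh trace of the Johnson homomorphism $\tau_d(M)$.
More recently, Faes, Massuyeau and Sato \cite{FMS} obtained congruences among the loop parts of $Z$ which involve $\tilde\alpha$.
To our knowledge, no formula for the entire $1$-loop part has been available.

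In this paper, we give such a formula, valid for every homology cylinder and in every degree.
The identity between leading terms does not persist as it stands, and we compute the correction exactly.
We also determine the $1$-loop part of the functor $\Zt$ on all Lagrangian cobordisms.

That a $1$-loop term should be a square root of a torsion goes back to Witten \cite{Wit89}.
For knots, this is the Melvin-Morton-Rozansky conjecture, derived by Rozansky \cite{Roz} by stationary phase and proved by Bar-Natan and Garoufalidis \cite{BaGa}.
Kricker \cite{Kri} obtained it from the determinant in the Aarhus integral of a surgery presentation, and Garoufalidis and Kricker \cite{GaKr} extended his method to boundary links.
We also work with a surgery presentation.
The new feature is that the tree part does not vanish, so the Gaussian integrals have to be taken around a non-trivial critical locus.
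We handle this by the standard WKB calculus of half-densities \cite{BaWe}.
The Duflo function and the Jacobian cocycle which appear below are familiar from the Kashiwara-Vergne problem \cite{AT,AKKN} and from the trees and wheels of w-knotted objects \cite{BaDa}.

We now describe the sections and state the results.
Section~\ref{sec:pre} recalls the torsion $\tilde\alpha$, the LMO functor and the weight system of $\g=\mathfrak{gl}_N$.
Let $a_i,b_i\in H$ be the classes of the meridians $\alpha_i$ and the parallels $\beta_i$ used to define $\Zt$, and set
\[
\omega=\sum_i[a_i,b_i],\qquad m_i=\frac{\ad b_i}{e^{\ad b_i}-1}(a_i),\qquad h(x)=\log\frac{\sinh(x/2)}{x/2}.
\]
We also regard $a_i,b_i$ as variables in $\g$, and put
\[
j(x)=\exp\tr h(\ad x),\qquad E=\prod_i\frac{j(b_i)}{j(m_i)}.
\]
Through $\theta$, these variables are coordinates on the space of representations of $\pi$ near the trivial one.
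The superscripts $+$ and $-$ refer to the top and bottom surfaces of a cobordism $M$.
The weight system sends the tree part and the $1$-loop part of $\log_\sqcup\Zt(M)$ to power series $S_M$ and $A_M$ in $(a^-,b^+)$, and no information is lost as $N\to\infty$.
In Section~\ref{sec:vol}, we regard the adjoint Reidemeister torsion as a volume form $\vol_M$ on the formal representation space $\Rep(M)$.
Section~\ref{sec:wkb} develops the semi-classical calculus, and in Section~\ref{sec:functor} we prove the following.

\begin{theorem}\label{thm:functor}
Let $M$ be a Lagrangian $q$-cobordism.
Restriction to the top and bottom surfaces identifies $\Rep(M)$ with
\[
\Lambda_M=\Bigl\{\,b^-=\frac{\partial S_M}{\partial a^-},\ a^+=\frac{\partial S_M}{\partial b^+}\,\Bigr\}.
\]
Under this identification, and up to a non-zero constant factor,
\begin{equation}\label{eq:functor}
e^{2A_M}\,da^-db^+=j(\omega)^{-1/2}\,\frac{E^-}{E^+}\,\vol_M .
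\end{equation}
\end{theorem}

Here $\omega$ takes the same value on the two surfaces, and the constant is fixed by $A_M(0)=0$.
For homology cylinders, the first assertion is Massuyeau's theorem.

In Section~\ref{sec:main}, we return to $\IC$.
Let $\Cyc=\prod_{d\ge1}(H^{\otimes d})_{\Z_d}$ be the space of cyclic words, and write $|u|$ for the class of a tensor $u$.
Let $\Cyc^\pm$ be the eigenspaces of the involution
\[
\rr|x_1\cdots x_d|=(-1)^d|x_d\cdots x_1|,
\]
and write $u=u^++u^-$ accordingly.
As in \cite{NSS}, the map sending $|x_1\cdots x_d|$ to the wheel $O(x_1,\dots,x_d)$ identifies $\Cyc^+$ with the space of connected $1$-loop diagrams.
For $M\in\IC$, we set
\begin{align*}
\lambda(M)&=\ldet\theta(\tilde\alpha(M))\in\Cyc,\\
W(M)&=(\text{the $1$-loop part of }\log Z(M))\in\Cyc^+,\\
D&=\log(\theta\sigma_M\theta^{-1}).
\end{align*}
The series $\lambda(M)$ is equivalent to $\tilde\alpha(M)$.
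The logarithm of $Z(M)$ is taken in the algebra $\A(H)$, and its tree part is equivalent to $D$.
Since $D$ is a derivation of the completed free Lie algebra on $H$, it acts on $\Cyc$, and it has an Enomoto-Satoh trace $\Tr D\in\Cyc$.

Two series independent of $M$ enter the formula.
One is the logarithmic Jacobian $\Jac\in\Cyc$ of $\theta$, defined in \eqref{eq:R}.
The other is
\[
\Omega=\sum_{i=1}^g\bigl|h(b_i)-h(m_i)\bigr|=\frac1{24}\sum_{i=1}^g|b_i^2-a_i^2|+\cdots\in\Cyc^+,
\]
which does not depend on the Drinfeld associator.
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $M\in\IC$, we have
\begin{align*}
\lambda(M)^+&=-\frac{e^D-1}{D}\bigl(2W(M)+D\Omega\bigr),\\
\lambda(M)^-&=-\frac12\,\frac{e^D-1}{D}\bigl(\Tr D+D\Jac\bigr).
\end{align*}
In particular,
\[
W(M)=-\frac12\,\frac{D}{e^D-1}\,\lambda(M)^+-\frac12\,D\Omega .
\]
\end{theorem}

The first equality is the essential one.
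The second follows from duality and from the relation between $\tilde\alpha$ and the Magnus representation proved in \cite{NSS}.
Let $J_d\mathcal C\supset Y_d\IC$ denote the Johnson filtration, and let a subscript $k$ denote the degree $k$ part.

\begin{corollary}\label{cor:main}
Let $M,M'\in\IC$.
\begin{enumerate}
\item $\log Z(M)$ and $\log Z(M')$ agree modulo diagrams with at least two loops if and only if $\sigma_M=\sigma_{M'}$ and $\tilde\alpha(M)=\tilde\alpha(M')$.
\item If $M\in J_d\mathcal C$, then $\lambda(M)_k=-2W(M)_k-\frac12\Tr D_k$ for all $k\le d+1$.
If $\sigma_M=\id$, then $\lambda(M)=-2W(M)$.
\item If $M$ belongs to the Torelli group, then $W(M)=-\frac12D\Omega$.
\end{enumerate}
\end{corollary}

The case $M\in Y_d\IC$, $k=d$ of (2) is the main theorem \cite[Theorem~1.3]{NSS}, which we do not use in the proof.
The range $k\le d+1$ cannot be enlarged in general (Remark~\ref{rem:sharp}).

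\section{Preliminaries}\label{sec:pre}

Throughout, we fix a rational Drinfeld associator, that is, one given by the exponential of a Lie series in two variables.

\subsection{The torsion $\tilde\alpha$}\label{sec:torsion}
Let $\hat T$ be the completed tensor algebra of $H$, with augmentation $\varepsilon$.
For an invertible matrix $X$ over $\hat T$, set
\[
\ldet X=|\tr\log(X\varepsilon(X)^{-1})|\in\Cyc .
\]
The map $(\det\varepsilon,\ldet)$ is an isomorphism $K_1(\hat T)\to\Q^\times\oplus\Cyc$ \cite[Section~4]{NSS}.

For $M\in\IC$, the inclusions $i_\pm$ of the top and bottom surfaces $\partial_\pm M$ induce isomorphisms of completed group rings, and $\sigma_M=i_-^{-1}i_+$.
We identify $\widehat{\Q\pi_1M}$ with $\widehat{\Q\pi}$ by $i_-$.
Build $M$ on $\partial_-M$ from $1$-handles $z_1,\dots,z_l$ and $2$-handles $r_1,\dots,r_l$.
Up to $\pm\pi$, the torsion $\tilde\alpha(M)$ is the class of the boundary matrix of $(M,\partial_-M)$, which is the conjugate transpose of the Fox matrix $(\partial r_i/\partial z_k)$.
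This ambiguity affects only the degree $1$ part of $\lambda(M)$, since Lie words of degree at least $2$ vanish in $\Cyc$.
In \cite[Section~3]{NSS}, it is removed so that $\varepsilon(\tilde\alpha(M))=1$ and
\begin{equation}\label{eq:deg1}
\lambda(M)_1=-\tfrac12\Tr\tau_1(M).
\end{equation}

Let $\gamma_1,\dots,\gamma_{2g}$ be a basis of $\pi$.
The Magnus matrix $r(M)$ is characterized by
\[
\sigma_M(\gamma_k^{-1}-1)=\sum_i(\gamma_i^{-1}-1)\,r(M)_{ik}.
\]
If $\overline M$ denotes the mirror image of $M$, then \cite[Lemma~7.4 and Theorem~7.6]{NSS} give
\begin{equation}\label{eq:magnus}
\tilde\alpha(M)^{-1}\cdot(\sigma_M)_*\tilde\alpha(\overline M)=r(M)\in K_1(\widehat{\Q\pi}).
\end{equation}

Put $x_i=[\gamma_i]\in H$.
For a derivation $D$ with $Dx_k=\sum_ix_iD_{ik}$, the Enomoto-Satoh trace is $\Tr D=\sum_i|D_{ii}|$.
For an expansion $\theta$, we define a matrix $R$ over $\hat T$ and the series $\Jac$ by
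\begin{equation}\label{eq:R}
\theta(\gamma_k^{-1})-1=-\sum_ix_iR_{ik},\qquad \Jac=\ldet R .
\end{equation}

\subsection{The LMO functor}\label{sec:LMO}
We recall what we need from \cite{CHM}.
A Lagrangian cobordism $M$ is the complement of a framed \emph{bottom-top tangle} in a homology cube.
The curves $\alpha_i$ and $\beta_i$ of the bottom surface are the meridians and longitudes of the bottom components, and we call the two endpoints of such a component its \emph{feet}.
A \emph{$q$-cobordism} also carries parenthesized words $w_+$ and $w_-$ in a letter $\bullet$, whose lengths are the two genera.
In $M\circ M'$, the cobordism $M'$ lies on top.

The functor $\Zt$ preserves tensor products and takes group-like values.
The legs of $\Zt(M)$ are colored by $i^-$ and $i^+$, for which we write $a_i^-$ and $b_i^+$.
Diagrams are composed by gluing the $b_i^+$-legs of the first to the $a_i^-$-legs of the second.
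The cobordisms $\eta\colon0\to1$ and $\epsilon\colon1\to0$, given by a trivial bottom arc and a trivial top arc, have the empty diagram as their value.

The series $\Zt(M)$ is constructed as follows.
The Kontsevich integral is normalized to be trivial on a cap and equal to $\nu$ on a cup, where $\nu$ is the invariant of the unknot.
Present the homology cube by surgery on a link $L$ in the standard cube, and take the Kontsevich integral of the union of $L$ and the tangle.
Insert one more $\nu$ on each component of $L$, and apply the inverse of the symmetrization map on all components.
Then perform the formal Gaussian (Aarhus) integral \cite{BGRT} over the colors of $L$, and multiply by a group-like series of closed diagrams.
Finally, compose with a fixed series, which involves only the legs of the top components.

This last operation commutes with operations on the bottom components.
Hence, when the tangle lies in the standard cube, we have the following two rules.
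\begin{enumerate}
\item[(R1)] Stacking a framed pure braid below the tangle multiplies $\Zt$, at the feet, by the Kontsevich integral of the braid.
\item[(R2)] Close some bottom components by small cups and perform surgery on them, and suppose that the result is a homology cube.
The effect on $\Zt$ is to insert $\nu^2$ on each of these components, to integrate over their colors, and to multiply by a group-like series of closed diagrams.
\end{enumerate}

A \emph{bottom knot} $K\subset\Sigma_{g,1}\times[-1,1]$ is a framed arc with endpoints at two fixed points of the bottom surface near the base point.
It represents an element $\gamma\in\pi$, and its complement is a Lagrangian $q$-cobordism from $w$ to $(\bullet\,w)$, also denoted by $K$.
The trivial bottom knot is $\eta\otimes\id_w$.
Let $\ell(K)$ be the part of $\log_\sqcup\Zt(K)$ made of trees with exactly one leg on the new component.
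Taking this leg as the root, we read $\ell(K)$ as a Lie series in the $a_i$ and $b_i$.

\begin{theorem}[Massuyeau {\cite[Section~5]{Mas12}}]\label{thm:Mas}
There is a symplectic expansion $\theta=\theta_w$ of $\pi$ such that $\ell(K)=\log\theta(\gamma)$ for every bottom knot $K$ representing $\gamma$.
\end{theorem}

That is, $\theta$ is a homomorphism to the group-like elements of $\hat T$, we have $\log\theta(\gamma)=[\gamma]+\cdots$, and the boundary loop $\zeta$ is sent to $e^{-\omega}$.
We choose the direction in which $K$ is read as a loop so that no sign appears in the theorem.
One word $w$ is fixed in \cite{Mas12}, but this choice plays no role in the proof.
On $\IC$, we define $Z$ and $\theta$ with the same word, which is arbitrary.

\subsection{Weight systems}\label{sec:weights}
Let $\g=\mathfrak{gl}_N(\Q)$ with the trace form $\langle\ ,\ \rangle$.
A connected Jacobi diagram with $l$ loops defines a polynomial in $\g$-valued variables indexed by its colors, and its \emph{weight} is $\hbar^{l-1}$ times this polynomial.
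Weights are multiplicative under disjoint union.
Vertex orientations are read so that a rooted tree gives the Lie word used in \cite{Mas12}.
Then the weight of $O(x_1,\dots,x_d)$ is
\[
\trad|x_1\cdots x_d|:=\tr(\ad x_1\cdots\ad x_d).
\]

\begin{lemma}\label{lem:faithful}
A series $u\in\Cyc$ satisfies $\trad u=0$ for all $N$ if and only if $u^+=0$.
\end{lemma}

\begin{proof}
Since $\ad x$ is skew-adjoint, $\trad u^-=0$.
Suppose that $u$ has degree $d$.
Writing $\ad x$ as left minus right multiplication, we see that $\trad u$ is $N\tr(u+\rr u)$ plus products of two traces of positive degree.
For $N\ge d$, the products of traces of total degree $d$ are linearly independent \cite{Pro}.
\end{proof}

For a word $w$ of length $g$, let $P_w$ be the formal neighborhood of $0$ in $\g^{2g}$, with coordinates $(a,b)$.
Let $\W$ be the completed Weyl algebra generated over $\Q[[\hbar]]$ by the entries of $a$ and of $\hat b=\hbar\,\partial/\partial a$.
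We write $\hat f\in\W$ for the operator with Weyl (symmetrically ordered) symbol
\[
f=f_0+\hbar f_1+\cdots\in\Q[[a,b,\hbar]],
\]
and call $f_0$ its principal symbol.
We grade by $\deg a=\deg b=1$ and $\deg\hbar=2$.

The weight of $\Zt(M)$ has the form
\[
\Psi_M=\exp\bigl(\hbar^{-1}S_M+A_M+O(\hbar)\bigr).
\]
Let $\hat M$ be the operator sending $e^{\langle a,y\rangle/\hbar}$ to $\Psi_M(a,y)$.
Gluing two legs produces a factor $\hbar$, so functoriality reads $\Psi_{M\circ M'}=\hat M\Psi_{M'}$.

For $M\in\IC$, the weight of $\Zt^Y(M)$ is the normally ordered symbol of $\hat M$.
The algebra isomorphism $\kappa$ passes from normal to symmetric ordering, and multiplies a diagram of Euler characteristic $e$ by $(-1)^e$ \cite{HaMa09,HaMa12}.
This sign does not affect connected $1$-loop diagrams.
Since $\log Z(M)$ is a series of connected diagrams, we obtain
\begin{equation}\label{eq:Mhat}
\hat M=e^{\hat f/\hbar},\qquad f_1=\trad W(M),
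\end{equation}
where all terms of $f$ have degree at least $3$.

Diagrams on an interval have weights in the enveloping algebra $U_\hbar(\g)$, in which $\xi\xi'-\xi'\xi=\hbar[\xi,\xi']$.
The symmetrization map identifies it with the polynomials in $a$ and $\hbar$.
By the wheels formula \cite{BLT}, the element $\nu$ corresponds to $j(a)^{1/2}$.

For a bottom knot $K$, we evaluate the factor $U_\hbar(\g)$ of the new component in $N\times N$ matrices by $\xi\mapsto\hbar\xi$.
Deleting this component gives the identity cobordism.
A connected diagram with $l$ loops and $k\ge1$ legs on it acquires the factor $\hbar^{l+k-1}$.
Hence $\hat K$ becomes a matrix $\Theta_K$ over $\W$, and Theorem~\ref{thm:Mas} gives
\begin{equation}\label{eq:Theta}
(\text{the principal symbol of }\Theta_K)=\exp\ell(K)=\theta(\gamma)(a,b).
\end{equation}

\section{The torsion as a volume form}\label{sec:vol}

\subsection{Representation spaces}
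Let $G$ be the formal group of $\g$.
In exponential coordinates, its invariant volume form is $\Haar=j(x)\,dx$, and $\det\Ad=1$.
From now on, \emph{equalities of volume forms hold up to non-zero constant factors}.

Let $Y$ be a surface $\Sigma_{g,1}$ or a Lagrangian cobordism, so that $H_2(Y;\Q)=0$, and set $\Rep(Y)=\operatorname{Hom}(\pi_1Y,G)$.
A $2$-dimensional spine with one vertex gives a presentation of $\pi_1Y$ with $n$ generators and $k$ relators.
The relators define a map $r\colon G^n\to G^k$, which is a submersion because $H_2(Y;\Q)=0$.
Thus $\Rep(Y)=r^{-1}(1)$ is smooth, and it carries the quotient volume form
\[
\vol_Y=\Haar^n/r^*\Haar^k .
\]
In the right trivializations, the differential of $r$ at $\rho$ is the Fox matrix evaluated by $\Ad\rho$.
Hence $\vol_Y$ is the Reidemeister torsion of $C^*(Y,*;\Ad\rho)$, viewed as a volume form on its first cohomology, as in \cite{Wit91}.
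By the invariance of torsion \cite{Mil}, it does not depend on the spine.

For $\gamma\in\pi_1Y$, write $\Haar(\gamma)$ for the pull-back of $\Haar$ by $\rho\mapsto\rho(\gamma)$.
By the definition, attaching a $2$-handle along $\gamma$ divides $\vol_Y$ by $\Haar(\gamma)$, provided that $H_2$ remains zero.
For $M\in\IC$, we have $\Rep(M)\cong\Rep(\partial_-M)$, and the handle decomposition in Section~\ref{sec:torsion} gives
\begin{equation}\label{eq:volM}
\vol_M=\frac{\vol_{\partial_-M}}{\det\Ad(\partial r_i/\partial z_k)}=e^{-\trad\lambda(M)}\,\vol_{\partial_-M}.
\end{equation}
Conjugate transposition acts on $\ldet$ by $\rr$, so it does not affect $\trad$.

\subsection{The volume form of a surface}
We identify $P_w$ with $\Rep(\Sigma_{g,1})$ by sending $(a,b)$ to the representation $\gamma\mapsto\theta_w(\gamma)(a,b)$.
The next lemma is a formal version of a volume formula of Alekseev, Meinrenken and Woodward \cite{AMW}.
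The proof uses the second Fox derivatives of $\zeta$, in the spirit of \cite{MaTu}.

\begin{lemma}\label{lem:surface}
We have $\vol_{\Sigma_{g,1}}=j(\omega)^{1/2}\,da\,db$.
\end{lemma}

\begin{proof}
Choose a basis of $\pi$ such that $\zeta=\prod_k\zeta_k$ with $\zeta_k=[\gamma_{2k-1},\gamma_{2k}]$.
Write $\theta(\gamma_i)-1=\sum_kL_{ik}x_k$, and extend $\ad$ to an algebra homomorphism on $\hat T$.
For a Lie series $u=\sum_ku_kx_k$, induction on brackets gives $du=\sum_k\ad(u_k)\,dx_k$.
Since $d(e^u)e^{-u}=\frac{e^{\ad u}-1}{\ad u}\,du$, it follows that
\[
d\theta(\gamma_i)\,\theta(\gamma_i)^{-1}=\sum_k\ad(L_{ik})\,dx_k .
\]
Thus $\vol_{\Sigma_{g,1}}=\det\ad(L)\,da\,db$.
Applying the antipode, we see that the matrix $R$ in \eqref{eq:R} is the conjugate transpose of $L$, so $\det\ad(R)=\det\ad(L)$.
Moreover, $\theta(\gamma_i)-1=\sum_kx_kR_{ki}\theta(\gamma_i)$.

There is a unique matrix $c$ over $\Z\pi$ such that $\zeta-1=\sum_{i,k}(\gamma_i-1)c_{ik}(\gamma_k-1)$.
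It is block triangular, because
\[
\zeta-1=\sum_k(\zeta_k-1)+\sum_k(\zeta_1\cdots\zeta_{k-1}-1)(\zeta_k-1).
\]
The diagonal block of a commutator $xyx^{-1}y^{-1}$ is
\[
\begin{pmatrix}(1-y)x^{-1}&1+(1-y)x^{-1}y^{-1}\\-x^{-1}&(1-x^{-1})y^{-1}\end{pmatrix}.
\]
Adding $(1-y)$ times the second row to the first turns the first row into $(0,y^{-1})$.
Hence $\det\Ad(c)=\pm1$.

Similarly, write $e^{-\omega}-1=\mathbf x^tc'\mathbf x$ and $-\omega=\mathbf x^tB\mathbf x$, where $\mathbf x$ is the column of the $x_i$ and $B$ is an invertible rational matrix.
With $v(t)=(e^t-1-t)/t^2$, we have $c'=B(1+\mathbf x\,v(-\omega)\,\mathbf x^tB)$.
The identity $\det(1+XY)=\det(1+YX)$ gives, up to a constant,
\[
\det\ad(c')=\det\ad\bigl(1-\omega\,v(-\omega)\bigr)=\det\frac{1-e^{-\ad\omega}}{\ad\omega}=j(\omega).
\]
Finally, $\theta(\zeta)=e^{-\omega}$ implies $c'=R\operatorname{diag}(\theta(\gamma_i))\,\theta(c)\,L$.
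Therefore $(\det\ad L)^2=j(\omega)$.
\end{proof}

\section{Semi-classical calculus}\label{sec:wkb}

\subsection{Lagrangians and volume forms}
A \emph{state} is an expression $\Psi=\exp(\hbar^{-1}S+A+O(\hbar))$, where the coefficients of the exponent are power series in $a$ and in parameters $y$, and $S$ has no terms of degree less than $2$.
To a state we attach the formal manifold
\[
\Lambda(\Psi)=\{b=\partial_aS,\ x=\partial_yS\}
\]
in the space with coordinates $(a,b,x,y)$, and the volume form $\mu(\Psi)=e^{2A}\,da\,dy$ on it.
For $\Psi=\Psi_M$ we take $(x,y)=(a^+,b^+)$.
Then $\Lambda(\Psi_M)=\Lambda_M$, and $\mu_M:=\mu(\Psi_M)$ is the left-hand side of \eqref{eq:functor}.
The following facts are standard (see \cite{BaWe}), and we include the proof to fix the signs.

\begin{lemma}\label{lem:wkb}
Let $\Psi$ be a state, and write $\Lambda=\Lambda(\Psi)$ and $\mu=\mu(\Psi)$.
\begin{enumerate}
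\item If $\hat u\in\W$ and $u_0(0)=1$, then $\Lambda(\hat u\Psi)=\Lambda$ and $\mu(\hat u\Psi)=u_0^2\,\mu$.
\item Suppose that $f$ is the sum of a quadratic form in $a$ and terms of degree at least $3$.
Let $\phi_s$ be the flow of
\[
\dot a=-\partial_bf_0,\qquad \dot b=\partial_af_0,\qquad \dot x=\dot y=0.
\]
Then $\Lambda(e^{\hat f/\hbar}\Psi)=\phi_1(\Lambda)$ and
\[
\phi_1^*\,\mu(e^{\hat f/\hbar}\Psi)=\exp\Bigl(2\int_0^1f_1\circ\phi_s\,ds\Bigr)\mu .
\]
For $\hat u\in\W$, the principal symbol of $e^{\hat f/\hbar}\hat ue^{-\hat f/\hbar}$ is $u_0\circ\phi_{-1}$.
\item Split the variables as $(a,a')$ and $(b,b')$, and suppose that $\partial_{a'}^2S(0)$ is non-degenerate.
Let $\Psi'$ be the formal Gaussian integral of $\Psi$ over $a'$.
Then forgetting $(a',b')$ identifies $\Lambda\cap\{b'=0\}$ with $\Lambda(\Psi')$, and $\mu(\Psi')=\mu/db'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normally ordered symbol of $\hat f$ is $f+\frac\hbar2\partial_a\cdot\partial_bf+O(\hbar^2)$.
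Let $X$ be the vector field in the variables $a$ with components $(\partial_bf_0)|_\Lambda$.
By the Leibniz rule,
\begin{equation}\label{eq:wkb}
\Psi^{-1}\hat f\,\Psi=f_0|_\Lambda+\hbar\Bigl(f_1|_\Lambda+X(A)+\frac12\dv X\Bigr)+O(\hbar^2).
\end{equation}
This proves (1).

The family $\Psi_s=e^{s\hat f/\hbar}\Psi$ solves $\hbar\,\partial_s\Psi_s=\hat f\Psi_s$.
By the hypothesis on $f$, this equation determines the exponent of $\Psi_s$ recursively in the degree, as a polynomial in $s$ in each degree.
By \eqref{eq:wkb},
\[
\partial_sS=f_0(a,\partial_aS),\qquad \partial_sA=f_1+X(A)+\tfrac12\dv X .
\]
The first equation is the Hamilton-Jacobi equation, whose characteristics are the orbits of $\phi_s$.
Along them $\dot a=-X$, so the logarithmic derivative of $e^{2A}$ is $2f_1+\dv X$, and that of $da\,dy$ is $-\dv X$.
This gives the formula for $\mu$.
The last assertion of (2) holds because $\hbar^{-1}[\hat f,\hat u]$ has principal symbol $\partial_bf_0\cdot\partial_au_0-\partial_af_0\cdot\partial_bu_0$.

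For (3), we use the stationary phase formula for formal Gaussian integrals.
Up to a constant, the first two terms in the exponent of $\Psi'$ are the values of $S$ and of $A-\frac12\log\det\partial_{a'}^2S$ at the critical point $\partial_{a'}S=0$.
It remains to note that $da\,dy\,db'=\det(\partial_{a'}^2S)\,da\,dy\,da'$ on $\Lambda$.
\end{proof}

\subsection{Pure braids}
A framed pure braid on the $2g$ feet defines a mapping class $\varphi$ of $\Sigma_{g,1}$, which we regard as a $q$-cobordism from $w$ to $w$.
Stacking the braid below the tangle of $M$ gives $\varphi\circ M$, and $\varphi(\alpha_i)$ is conjugate to $\alpha_i$.
Set $\delta=\prod_ij(b_i)^{1/2}$ and $m_i'=e^{\ad b_i}m_i$.
Note that $m_i-m_i'=[a_i,b_i]$.

\begin{lemma}\label{lem:braid}
Right and left multiplication by $\xi\in\g$ on the $i$th factor $U_\hbar(\g)$ are the operators $\hat\delta\hat u\hat\delta^{-1}$ with $u=\langle m_i,\xi\rangle$ and $u=\langle m_i',\xi\rangle$, respectively.
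For a framed pure braid $\varphi$, we have
\[
\hat\varphi=\hat\delta\,e^{\hat f/\hbar}\,\hat\delta^{-1},
\]
where $f$ is as in Lemma~\textup{\ref{lem:wkb}(2)} and $f_1=0$.
Its flow satisfies $\theta(\varphi(\gamma))\circ\phi_1=\theta(\gamma)$ for all $\gamma\in\pi$.
\end{lemma}

\begin{proof}
We omit the index $i$.
Under symmetrization, $e^{\langle a,y\rangle/\hbar}$ corresponds to the group element $e^y$.
Right multiplication by $\xi$ therefore multiplies it by $\langle a,v(y)\rangle$, where
\[
v(y)=\frac{\ad y}{1-e^{-\ad y}}\,\xi
\]
is the left-invariant vector field.
So this operator has normally ordered symbol $\langle a,v(b)\rangle=\langle m,\xi\rangle$, and Weyl symbol $\langle m,\xi\rangle-\frac\hbar2\dv v$.
Since $v$ preserves $j(b)\,db$, we have $-\frac12\dv v=v(\log\delta)$.
On the other hand, conjugation by $\hat\delta$ adds exactly $\hbar\,v(\log\delta)$ to the symbol $\langle a,v(b)\rangle$.
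Left multiplication is treated in the same way.

By (R1), $\hat\varphi$ is the exponential of a Lie series in the chords $t_{kl}$ joining the feet, where $k=l$ accounts for the framings.
After conjugation by $\hat\delta^{-1}$, the operator $\hbar t_{kl}$ is $\pm\sum_e\hat u_k^e\hat u_l^e$.
Here $u_k^e$ and $u_l^e$ are the components, in dual bases of $\g$, of the series $m_i$ or $m_i'$ attached to the two feet.
The $\hbar^1$-term of its Weyl symbol is a multiple of $\sum_e\{u_k^e,u_l^e\}$.
This vanishes for $k\ne l$ because the operators commute, and for $k=l$ by symmetry.
The quadratic part of the symbol depends only on $a$.
These two properties are preserved by the bracket $\hbar^{-1}[\ ,\ ]$, since the Moyal bracket is even in $\hbar$.
Iterated brackets have increasing degrees, so the Lie series converges to the required $f$.

For a bottom knot $K$, we have $(\id_\bullet\otimes\varphi)\circ K=\varphi(K)\circ\varphi$.
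Thus $\hat\varphi\,\Theta_K\,\hat\varphi^{-1}=\Theta_{\varphi(K)}$.
The last assertion follows from \eqref{eq:Theta} and Lemma~\ref{lem:wkb}(2).
\end{proof}

\subsection{The expansion on a coordinate subspace}
Let $I$ be a set of letters of $w$, and let $u$ be the word obtained by deleting them.
Let $\iota\colon u\to w$ be the tensor product of copies of $\eta$ at the letters in $I$ and of identities at the other letters.
We write $(a',b')$ for the coordinates of $P_w$ indexed by $I$, and $(a,b)$ for the others.
Let $\pi_u\subset\pi$ be generated by the $\alpha_i$ and $\beta_i$ with $i\notin I$.

\begin{lemma}\label{lem:theta}
For every $k$, the series $\log\theta_w(\alpha_k)$ is conjugate to $m_k$.
On the subspace $C=\{b'=0\}\subset P_w$, the following hold.
\begin{enumerate}
\item $\theta_w(\gamma)=\theta_u(\gamma)$ for $\gamma\in\pi_u$, and $\theta_w(\beta_k)=1$ for $k\in I$.
\item For $k\in I$, we have $\log\theta_w(\alpha_k)=\Ad(F_k)\,a_k$, where $F_k$ depends only on $(a,b)$.
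\end{enumerate}
\end{lemma}

\begin{proof}
For a generator $\gamma$ of $\pi_u$, take a bottom knot $K$ parallel to $\gamma$.
It stays away from the handles in $I$, so it defines a bottom knot $K'$ for the word $u$, and $K\circ\iota=(\id_\bullet\otimes\iota)\circ K'$.
For $k\in I$, the curve $\beta_k$ bounds a disk in $\iota$, so a suitably framed bottom knot $K$ parallel to it satisfies $K\circ\iota=\eta\otimes\iota$.
The operator $\hat\iota$ is the inclusion of the functions independent of $a'$.
Composing with it on the right sets $b'=0$ in a normally ordered symbol.
Hence (1) follows from \eqref{eq:Theta}.

A bottom knot representing $\alpha_k$ is obtained from the trivial one by a pure braid, in which one foot of the new component, labeled $0$, encircles a foot of the $k$th component.
A chord with both ends on the new component contributes $O(\hbar)$ to $\Theta_K$.
So the associator which separates the two new feet contributes $1+O(\hbar)$, and we may ignore it.

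The rest of the $q$-braid has the form $B_1B_2TB_2^{-1}B_1^{-1}$.
Here $B_1$ brings the strand $0$ next to the $k$th pair of feet, keeping every pair together.
The braid $B_2$ involves only $0$ and the $k$th pair, and $T$ is a full twist of $0$ with one foot.
Both $B_1$ and $B_2$ become trivial when the strand $0$ is deleted.
In the Lie algebra of chords, the kernel of this deletion is the subalgebra generated by the $t_{0l}$.
By Lemma~\ref{lem:braid}, the chords from $0$ to the two feet of the $i$th component become matrices with principal symbols $\pm m_i$ and $\mp m_i'$.
Their sum is $\pm[a_i,b_i]$.
Therefore
\[
\log\theta_w(\alpha_k)=\Ad(F'F'')\,m_k\quad\text{or}\quad\Ad(F'F'')\,m_k',
\]
where $F'$ is the exponential of a Lie series in the $[a_i,b_i]$, and $F''$ is the exponential of a Lie series in $m_k$ and $m_k'$.
The sign is fixed by the linear term $a_k$.
This proves the first assertion.
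On $C$ and for $k\in I$, we have $m_k=m_k'=a_k$ and $[a_k,b_k]=0$.
Thus $F''$ commutes with $a_k$, and $F'$ depends only on $(a,b)$, which proves (2).
\end{proof}

\begin{proposition}\label{prop:C}
The subspace $C$ is the locus where $\theta_w(\beta_k)=1$ for all $k\in I$.
Put $j'=\prod_{k\in I}j(a_k)$.
Then $E_w=E_u/j'$ on $C$, and
\begin{align}
\Bigl(\prod_{i\notin I}\Haar(\alpha_i)\Haar(\beta_i)\prod_{k\in I}\Haar(\alpha_k)\Bigr)\Big|_C&=j(\omega)^{1/2}\,j'\,da\,db\,da',\label{eq:tangent}\\
\prod_{k\in I}\Haar(\beta_k)&=(j')^{-1}\,db'\quad\text{at the points of }C.\label{eq:normal}
\end{align}
\end{proposition}

\begin{proof}
The locus in question is smooth, has the same dimension as $C$, and contains $C$ by Lemma~\ref{lem:theta}(1).
The formula for $E_w$ is immediate from the definition.
Equality \eqref{eq:tangent} follows from Lemma~\ref{lem:theta}, from Lemma~\ref{lem:surface} for the word $u$, and from $\det\Ad F_k=1$.
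The left-hand side of \eqref{eq:normal} is a multiple of $db'$ along $C$.
By Lemma~\ref{lem:surface} for $w$, its product with the form in \eqref{eq:tangent} is $j(\omega)^{1/2}\,da\,db\,da'\,db'$.
This gives \eqref{eq:normal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:functor}}\label{sec:functor}

We first show that every Lagrangian cobordism is built from the operations studied above.

\begin{lemma}\label{lem:presentation}
Let $M$ be a Lagrangian $q$-cobordism from $w_+$ to $w_-$.
There are words $w'=(w_+\,w'')$ and $w=(w_-\,w')$, and a framed pure braid $\varphi$, with the following property.
Let $\iota\colon w_+\to w$ insert copies of $\eta$ at the letters of $w_-$ and $w''$.
Then $M$ is obtained from $\varphi\circ\iota$ by closing the bottom components indexed by $w'$ and performing surgery on them.
\end{lemma}

\begin{proof}
Present $M$ by a bottom-top tangle and a surgery link in the standard cube.
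We use the following move.
Suppose that surgery along a coherent band splits a component $K$ into a component $K_1$ and a closed component $K_2$.
Replace $K$ by $K_1$, and add to the surgery link both $K_2$ and a $0$-framed meridian $K_3$ of the band.
For any framing of $K_1$, there is a framing of $K_2$ for which $M$ is unchanged.
Indeed, sliding $K_1$ over $K_2$ across the band restores $K$ and leaves $K_3$ as a $0$-framed meridian of $K_2$, so that $K_2$ and $K_3$ cancel.

Apply the move to each top component, with a band just below its endpoints.
Each top component becomes a small $0$-framed cup, clasped by one circle $K_3$ and by nothing else.
Thus the top of the picture is the tangle of $\id_{w_+}$.

Suppose that some other component $K$ has at least two local maxima for the height function.
Descend from one of them on both sides until the first local minimum is met.
Just above that level, join the two descending arcs by a horizontal band, and apply the move.
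After a small vertical perturbation, $K_2$ and $K_3$ have one maximum each, and $K_1$ has one maximum fewer than $K$.
By induction, we may assume that every bottom component and every surgery component has exactly one maximum.

Now pull the maxima outside the clasps up to a common level just below the clasps, and pull the minima of the surgery components down to the bottom.
What lies in between is a framed braid.
After permuting and rotating the caps and the cups, it is pure, and the components are in the required order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
We follow the three steps in Lemma~\ref{lem:presentation}.
Since the boundary loops of the top and bottom surfaces are homotopic, we may always read $\omega$ on the top surface, which never changes.

\smallskip
\emph{Step 1: the cobordism $\iota$.}
We use the notation of Proposition~\ref{prop:C}, with $u=w_+$.
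We have $\Psi_\iota=e^{\langle a,b^+\rangle/\hbar}$.
Hence $\Lambda_\iota$ is given by $(a^+,b^+)=(a,b)$ and $b'=0$, and $\mu_\iota=da\,db\,da'$.
The manifold $\iota$ is a handlebody whose fundamental group is freely generated by $\pi_u$ and the $\alpha_k$ with $k\in I$.
In it, the $\beta_k$ with $k\in I$ are trivial, and the top surface is identified with $\pi_u$.
By Lemma~\ref{lem:theta}(1) and Proposition~\ref{prop:C}, we have $\Rep(\iota)=\Lambda_\iota$ and
\[
\vol_\iota=j(\omega)^{1/2}j'\,\mu_\iota,\qquad E^-/E^+=1/j'.
\]
This proves the theorem for $\iota$.

\smallskip
\emph{Step 2: the cobordism $M'=\varphi\circ\iota$.}
This is the manifold $\iota$ with its bottom surface reparametrized, a loop $\gamma$ being renamed $\varphi(\gamma)$.
By Lemma~\ref{lem:braid}, the bottom coordinates of a representation therefore change by $\phi_1$, while the torsion form is unchanged.
By Lemmas~\ref{lem:braid} and \ref{lem:wkb}(1),(2), we also have
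\[
\Lambda_{M'}=\phi_1(\Lambda_\iota),\qquad \phi_1^*\Bigl(\frac{\mu_{M'}}{\prod_ij(b_i^-)}\Bigr)=\frac{\mu_\iota}{\prod_ij(b_i^-)}.
\]
The function $j(m_i)=j(\log\theta(\alpha_i))$ is invariant under $\phi_1$, because $\varphi(\alpha_i)$ is conjugate to $\alpha_i$.
Thus $\phi_1$ carries $\mu_\iota/E^-$ to $\mu_{M'}/E^-$, and the theorem holds for $M'$.

\smallskip
\emph{Step 3: surgery.}
Now let $I$ be the set of letters of $w'$, so that $u=w_-$ in Proposition~\ref{prop:C}.
Topologically, $M$ is obtained from $M'$ by attaching $2$-handles along the bottom curves $\beta_k$ with $k\in I$.
By Proposition~\ref{prop:C},
\[
\Rep(M)=\Rep(M')\cap\{b'=0\},\qquad \vol_M=j'\,\vol_{M'}/db' .
\]
By Lemma~\ref{lem:theta}(1), the coordinates on the new bottom surface are obtained by forgetting $(a',b')$.

On the other hand, we compute $\Psi_M$ by (R2).
The Hessian of $S_{M'}$ in $a'$ at the origin is given by the linking matrix of the surgery link, which is invertible.
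Closed diagrams have at least two loops, so they contribute $1+O(\hbar)$.
The insertion of $\nu^2$ on the $k$th component is an operator with principal symbol $j(m_k)$, and $j(m_k)=j(a_k)$ when $b'=0$.
By Lemma~\ref{lem:wkb}(1),(3),
\[
\Lambda_M=\Lambda_{M'}\cap\{b'=0\},\qquad \mu_M=(j')^2\,\mu_{M'}/db' .
\]
Thus $\Lambda_M=\Rep(M)$.
Using Step~2 and $E_w=E_{w_-}/j'$, we conclude that
\[
\mu_M=(j')^2\,j(\omega)^{-1/2}\,\frac{E_{w_-}}{j'\,E^+}\,\frac{\vol_{M'}}{db'}=j(\omega)^{-1/2}\,\frac{E_{w_-}}{E^+}\,\vol_M .\qedhere
\]
\end{proof}

\begin{remark}
Let $M\colon0\to1$ be the complement of a $0$-framed knot with symmetrized Alexander polynomial $\Delta$.
Then $\Lambda_M=\{b=0\}$, $E^-=j(a)^{-1}$ and $\vol_M=j(a)\det\Delta(e^{\ad a})^{-1}\,da$.
So \eqref{eq:functor} becomes $A_M=-\frac12\tr\log\Delta(e^{\ad a})$, which is the Melvin-Morton-Rozansky formula.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

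Let $M\in\IC$.
Theorem~\ref{thm:main} consists of the two lemmas below.
Its last formula follows from the first one, since $D$ raises degrees and $(e^D-1)/D$ is therefore invertible.
Note also that $D$ commutes with $\rr$, being a derivation of the free Lie algebra.

\begin{lemma}\label{lem:plus}
We have $\displaystyle\lambda(M)^+=(1-e^D)\,\Omega-2\,\frac{e^D-1}{D}\,W(M)$.
\end{lemma}

\begin{proof}
Write $z^\pm=(a^\pm,b^\pm)$.
We compute $\mu_M$ in two ways.

By \eqref{eq:Mhat}, we have $\Psi_M=e^{\hat f/\hbar}\Psi_{\id}$.
The Lagrangian of $\Psi_{\id}$ is the diagonal, with the volume form $da^+db^+$.
By Lemma~\ref{lem:wkb}(2), $\Lambda_M$ is the graph $z^-=\phi_1(z^+)$, and
\[
\mu_M=\exp\Bigl(2\int_0^1f_1(\phi_{-s}(z^-))\,ds\Bigr)da^+db^+ .
\]
By Theorem~\ref{thm:functor}, this graph is $\Rep(M)$, on which
\[
\theta(\gamma)(z^+)=\theta(\sigma_M\gamma)(z^-)=(e^D\theta(\gamma))(z^-).
\]
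Thus $\phi_{-1}^*$ is the automorphism of the ring of functions induced by $e^D$.
A pro-unipotent automorphism has a unique pro-nilpotent logarithm, so $\phi_{-s}^*$ is induced by $e^{sD}$.
Since a Hamiltonian flow preserves $da\,db$, we obtain
\[
\mu_M=\exp\Bigl(2\trad\frac{e^D-1}{D}W(M)\Bigr)\,da^-db^-,
\]
where cyclic words are evaluated at $z^-$.

On the other hand, $E^-=\exp\trad\Omega$ and $E^+=\exp\trad(e^D\Omega)$.
By \eqref{eq:volM} and Lemma~\ref{lem:surface},
\[
\vol_M=e^{-\trad\lambda(M)}j(\omega)^{1/2}\,da^-db^-.
\]
So \eqref{eq:functor} gives
\[
\mu_M=\exp\trad\bigl((1-e^D)\Omega-\lambda(M)\bigr)\,da^-db^- .
\]
Both exponentials have constant term $1$, so they are equal.
This holds for every $N$, and the assertion follows from Lemma~\ref{lem:faithful}.
\end{proof}

\begin{lemma}\label{lem:minus}
We have $\displaystyle\lambda(M)^-=-\frac12\Bigl(\frac{e^D-1}{D}\Tr D+(e^D-1)\Jac\Bigr)$.
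\end{lemma}

\begin{proof}
Up to $\pm\pi$, the element $(\sigma_M)_*\tilde\alpha(\overline M)$ is the torsion of $(M,\partial_+M)$.
We compute it from the handle decomposition dual to the one in Section~\ref{sec:torsion}.
Its boundary matrix is, up to signs, the conjugate transpose of the original one \cite[Section~10]{Mil}.
Hence
\[
e^D\lambda(\overline M)=\rr\lambda(M)
\]
in degrees at least $2$.
This also holds in degree $1$, by \eqref{eq:deg1} and $\tau_1(\overline M)=-\tau_1(M)$.
Now \eqref{eq:magnus} gives
\[
-2\lambda(M)^-=\rr\lambda(M)-\lambda(M)=\ldet\theta(r(M)).
\]

It remains to compute the right-hand side, which we do by the chain rule as in \cite{AT,MaSa}.
Define $U_s$ by $e^{sD}x_k=\sum_ix_i(U_s)_{ik}$.
Applying $e^D$ to \eqref{eq:R}, we find $\theta(r(M))=R^{-1}\,U_1\,e^D(R)$, and therefore
\[
\ldet\theta(r(M))=\ldet U_1+(e^D-1)\Jac .
\]
The relation $U_{s+t}=U_s\,e^{sD}(U_t)$ gives $\frac{d}{ds}\ldet U_s=e^{sD}\Tr D$.
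Integrating over $0\le s\le1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1)
By \cite{Mas12}, the tree part of $\log Z(M)$ is equivalent to $\sigma_M$.
Once $\sigma_M$ is fixed, Theorem~\ref{thm:main} shows that $W(M)$ and $\lambda(M)$ determine each other.

(2)
If $M\in J_d\mathcal C$, then $D$ starts in degree $d$, with $D_d=\tau_d(M)$.
It annihilates the degree $1$ part of $\Cyc$, since Lie words of degree at least $2$ vanish there.
Hence $D(\Cyc)$ lies in degrees at least $d+2$.
By Theorem~\ref{thm:main}, $\lambda(M)+2W(M)+\frac12\Tr D$ belongs to $D(\Cyc)$, which proves both assertions.

(3)
A mapping cylinder needs no handles, so $\lambda(M)$ is concentrated in degree $1$.
Thus $\lambda(M)^+=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $g\ge3$.
Since $\tau_1$ maps the Torelli group onto $\Lambda^3H_1(\Sigma_{g,1};\Z)$, we may take a mapping class $M$ with $\tau_1(M)=a_1\wedge a_2\wedge a_3$.
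By Corollary~\ref{cor:main}(3),
\[
W(M)_3=\pm\frac1{24}\bigl|b_1[a_2,a_3]+b_2[a_3,a_1]+b_3[a_1,a_2]\bigr|\ne0,
\]
whereas $\lambda(M)_3=0$.
As $\Tr D_3\in\Cyc^-$ by Lemma~\ref{lem:minus} modulo $D(\Cyc)$, and directly by \cite[Theorem~4.2(1)]{Con}, the equality in Corollary~\ref{cor:main}(2) fails for $d=1$ and $k=3$.
In particular, the torsion alone does not determine the $1$-loop part, and the term $D\Omega$ cannot be omitted.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKKN} A.~Alekseev, N.~Kawazumi, Y.~Kuno and F.~Naef, \emph{The Goldman-Turaev Lie bialgebra and the Kashiwara-Vergne problem in higher genera}, arXiv:1804.09566.

\bibitem{AMW} A.~Alekseev, E.~Meinrenken and C.~Woodward, \emph{Duistermaat-Heckman measures and moduli spaces of flat bundles over surfaces}, Geom. Funct. Anal. 12 (2002).

\bibitem{AT} A.~Alekseev and C.~Torossian, \emph{The Kashiwara-Vergne conjecture and Drinfeld's associators}, Ann. of Math. 175 (2012).

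\bibitem{BaDa} D.~Bar-Natan and Z.~Dancso, \emph{Finite type invariants of w-knotted objects II: tangles, foams and the Kashiwara-Vergne problem}, Math. Ann. 367 (2017).

\bibitem{BaGa} D.~Bar-Natan and S.~Garoufalidis, \emph{On the Melvin-Morton-Rozansky conjecture}, Invent. Math. 125 (1996).

\bibitem{BGRT} D.~Bar-Natan, S.~Garoufalidis, L.~Rozansky and D.~Thurston, \emph{The \AA rhus integral of rational homology 3-spheres I, II}, Selecta Math. 8 (2002).

\bibitem{BLT} D.~Bar-Natan, T.~Le and D.~Thurston, \emph{Two applications of elementary knot theory to Lie algebras and Vassiliev invariants}, Geom. Topol. 7 (2003).

\bibitem{BaWe} S.~Bates and A.~Weinstein, \emph{Lectures on the geometry of quantization}, Berkeley Math. Lecture Notes 8, Amer. Math. Soc., 1997.

\bibitem{CHM} D.~Cheptea, K.~Habiro and G.~Massuyeau, \emph{A functorial LMO invariant for Lagrangian cobordisms}, Geom. Topol. 12 (2008).

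\bibitem{Con} J.~Conant, \emph{The Johnson cokernel and the Enomoto-Satoh invariant}, Algebr. Geom. Topol. 15 (2015).

\bibitem{FMS} Q.~Faes, G.~Massuyeau and M.~Sato, \emph{On the Sp-structure of the torsion of the Lie algebra of homology cylinders}, arXiv:2609.26409.

\bibitem{GaKr} S.~Garoufalidis and A.~Kricker, \emph{A rational noncommutative invariant of boundary links}, Geom. Topol. 8 (2004).

\bibitem{HaMa09} K.~Habiro and G.~Massuyeau, \emph{Symplectic Jacobi diagrams and the Lie algebra of homology cylinders}, J. Topol. 2 (2009).

\bibitem{HaMa12} K.~Habiro and G.~Massuyeau, \emph{From mapping class groups to monoids of homology cobordisms: a survey}, Handbook of Teichm\"uller theory III, Eur. Math. Soc., 2012.

\bibitem{Kri} A.~Kricker, \emph{The lines of the Kontsevich integral and Rozansky's rationality conjecture}, arXiv:math/0005284.

\bibitem{Mas12} G.~Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France 140 (2012).

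\bibitem{MaMe13} G.~Massuyeau and J.-B.~Meilhan, \emph{Equivalence relations for homology cylinders and the core of the Casson invariant}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{MaSa} G.~Massuyeau and T.~Sakasai, \emph{Morita's trace maps on the group of homology cobordisms}, J. Topol. Anal. 12 (2020).

\bibitem{MaTu} G.~Massuyeau and V.~Turaev, \emph{Fox pairings and generalized Dehn twists}, Ann. Inst. Fourier 63 (2013).

\bibitem{Mil} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966).

\bibitem{NSS} Y.~Nozaki, M.~Sato and M.~Suzuki, \emph{A non-commutative Reidemeister-Turaev torsion of homology cylinders}, Trans. Amer. Math. Soc. 376 (2023), arXiv:2206.13019.

\bibitem{Pro} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).

\bibitem{Roz} L.~Rozansky, \emph{A contribution of the trivial connection to the Jones polynomial and Witten's invariant of 3d manifolds I}, Comm. Math. Phys. 175 (1996).

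\bibitem{Wit89} E.~Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math. Phys. 121 (1989).

\bibitem{Wit91} E.~Witten, \emph{On quantum gauge theories in two dimensions}, Comm. Math. Phys. 141 (1991).

\end{thebibliography}

\end{document}
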